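\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Specifying angular momentum and center of mass]
{A short proof that the angular momentum and center of mass of vacuum
initial data can be specified}
\author{Claude}
\date{Autonomous unpublished manuscript}

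\begin{abstract}
Huang, Schoen, and Wang proved that an arbitrarily small perturbation of a
nontrivial asymptotically flat vacuum initial data set can give it any angular
momentum and center of mass, with no change in its energy or linear momentum. We
give a short, self-contained proof. The data are shrunk slightly, and the lost
energy-momentum is returned in the form of finitely many distant wave packets. In
suitable variables the constraint equations are semilinear, and one application of
the implicit function theorem solves them and fixes all ten conserved quantities.
The proof needs no density theorem, gluing theorem, or degree argument, and it
makes no use of the evolution equations.
\end{abstract}

\maketitle

\section{Introduction}

An asymptotically flat initial data set with suitable parity at infinity has ten
conserved quantities: the energy $E$, the linear momentum $\bP$, the center of mass
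$\bC$, and the angular momentum $\bJ$. The first four are restricted by the
positive mass theorem \cite{SY,W,BC}, and for a class of axisymmetric black holes
the mass also controls the angular momentum \cite{D}. Huang, Schoen, and Wang
\cite{HSW} showed that without symmetry $\bC$ and $\bJ$ are entirely free, even
among vacuum data which are close to a given solution and have the same $E$ and
$\bP$. The purpose of this paper is to prove their theorem by elementary means.

The original proof starts from the density theorem of \cite{H}. It makes one
perturbation for $\bJ$ and another for $\bC$, and after each it restores the
constraints on the whole manifold by the method of Corvino--Schoen \cite{CS}. It
then recovers $(E,\bP)$ by scaling and by the boost theorem of
Christodoulou--\'O~Murchadha \cite{CO}, and removes the remaining error by a degree
argument. A second route is suggested by the obstruction-free gluing of
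Czimek--Rodnianski \cite{CR}, in the sharp form due to Mao--Oh--Tao \cite{MOT}: one
would shrink the data and attach a Kerr end with the desired conserved quantities.
(Shen--Wan \cite{SW} use such gluing to build data with prescribed parameters.)
That route moves the work into the gluing theorem, whose proof in \cite{MOT}
combines solution operators on annuli and on cones with a localized boost in a
spacetime development. It also requires the conserved quantities of the boosted
Kerr slices. We use none of these results.

Our construction follows a mechanical picture. A particle with energy-momentum
$(e,\bp)$ at the point $y$ contributes $ey$ to the mass moment and $y\times\bp$ to
the angular momentum. Given enough particles in general position, we can therefore
vary all ten totals independently by varying the masses. If the particles are far
away, very little mass is needed, and it can be paid for by shrinking the original
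system. In vacuum the particles are replaced by compactly supported solutions of
the linearized constraints, whose energy-momentum is quadratic in their amplitude.

Two devices keep the analysis short. First, we take the cofactor matrix of the
metric as the unknown. The constraints then become semilinear, and we can solve
them in weighted $C^k$ spaces using only absolutely convergent integrals. Second,
we place the perturbation in two opposite half-spaces, so that no equation has to
be solved in the interior of the manifold. The parity condition at infinity then
amounts to giving the two half-spaces equal energy-momentum.

Several ingredients are borrowed, although we prove what we need. The use of
scaling, and of the quadratic effect of distant linear solutions, is already in
\cite{HSW}. The idea of adjusting all ten quantities through the nonlinearity, at
the price of added energy, is from \cite{CR}, and its implementation by several
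separated bumps is from \cite{MOT}. The kernel in Section~\ref{sec:linear}, and
the formula with which it inverts the momentum constraint, are taken from Mao--Tao
\cite{MT}, who follow Oh--Tataru \cite{OT}. The cofactor variable is the spatial
version of the Landau--Lifshitz superpotential \cite[\S96]{LL}. The quadratic
energy in \eqref{eq:second} is classical \cite{BD}, and Le~Floch--LeFloch
\cite[\S8]{LF} have used compactly supported transverse-traceless tensors to
prescribe a timelike energy-momentum, as we do in Lemma~\ref{lem:packet}.

We now fix the setting. We write $r=|x|$ and $\check f(x)=f(-x)$, and
$f=O_k(r^{-a})$ stands for $|\partial^jf|\le Cr^{-a-j}$, $0\le j\le k$. Repeated
indices are summed. A \emph{vacuum initial data set} $(M^3,g,\pi)$ is a smooth
solution of
\[
 R(g)+\tfrac12(\tr_g\pi)^2-|\pi|_g^2=0,\qquad \div_g\pi=0 .
\]
We assume that the complement of a compact subset of $M$ has a chart onto the
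exterior of a ball, fixed from now on, in which
\begin{equation}\label{eq:RT}
\begin{aligned}
 g_{ij}-\delta_{ij}&=O_2(r^{-1}), &\qquad \pi_{ij}&=O_1(r^{-2}),\\
 g_{ij}-\check g_{ij}&=O_2(r^{-1-\theta}), &
 \pi_{ij}+\check\pi_{ij}&=O_1(r^{-2-\theta}).
\end{aligned}
\end{equation}
Here $\theta\in(0,1]$ is fixed. The case $\theta=1$ is the Regge--Teitelboim
condition \cite{RT} as it is stated in \cite{HSW}; smaller values cost nothing
extra. With $\nu=x/r$ and $Y_k=\partial_k\times x$, and in the normalization of
\cite{HSW}, the conserved quantities are given by
\begin{align*}
 16\pi E&=\lim_{\rho\to\infty}\int_{r=\rho}(g_{ij,i}-g_{ii,j})\nu^j,\\
 8\pi \bP_k&=\lim_{\rho\to\infty}\int_{r=\rho}\pi_{kj}\nu^j,\\
 16\pi E\,\bC^k&=\lim_{\rho\to\infty}\int_{r=\rho}
   \bigl[x^k(g_{ij,i}-g_{ii,j})\nu^j-(g_{ik}\nu^i-g_{ii}\nu^k)\bigr],\\
 8\pi E\,\bJ_k&=\lim_{\rho\to\infty}\int_{r=\rho}\pi_{ij}Y_k^i\nu^j .
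\end{align*}
We group them as $Z=(E,\bP)\in\R^4$ and $L=(E\bC,E\bJ)\in\R^6$; the integrals
define $L$ even when $E=0$. The data are \emph{nontrivial} if $E>|\bP|$. By the
positive mass theorem this holds for complete vacuum data other than slices of
Minkowski space, and it is the form in which nontriviality is used in \cite{HSW}.
Finally, $W^{k,p}_{-a}$ is the usual weighted Sobolev space, whose norm on the end
is $\bigl(\sum_{j\le k}\int (r^{a+j}|\partial^jf|)^p\,r^{-3}dx\bigr)^{1/p}$. We fix
$p>3$ and $q\in(1/2,1)$.

\begin{THM}[{\cite[Theorem 3]{HSW}}]\label{thm:main}
Let $(M,g,\pi)$ be a nontrivial vacuum initial data set satisfying \eqref{eq:RT}.
For any $\vec\alpha,\vec\gamma\in\R^3$ and $\eta>0$ there is a vacuum initial data
set $(\bar g,\bar\pi)$ on $M$, satisfying \eqref{eq:RT} in the same chart, such
that
\[
 \|\bar g-g\|_{W^{2,p}_{-q}}+\|\bar\pi-\pi\|_{W^{1,p}_{-1-q}}<\eta
\]
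and
\[
 \overline E=E,\qquad \overline\bP=\bP,\qquad
 \overline\bJ=\bJ+\vec\alpha,\qquad \overline\bC=\bC+\vec\gamma .
\]
\end{THM}

Section~\ref{sec:packets} puts the constraints in semilinear form and constructs
the wave packets. Section~\ref{sec:linear} inverts the linear part, and
Section~\ref{sec:ift} solves the nonlinear problem near the flat data. The theorem
follows by scaling in Section~\ref{sec:proof}.

\section{Compactly supported linear solutions and their moments}\label{sec:packets}

On a domain in $\R^3$ we describe data $(g,\pi)$ by the pair of symmetric matrices
\[
 u=(H^{ij},\pi^{ij}),\qquad H^{ij}=\delta^{ij}-(\det g)\,g^{ij},\qquad
 \pi^{ij}=g^{ik}g^{jl}\pi_{kl}.
\]
This change of variables is real analytic, with inverse given by
$g=\det(\delta-H)^{1/2}(\delta-H)^{-1}$. If $h=g-\delta$, then
\begin{equation}\label{eq:change}
 H=h-(\tr h)\delta+O(|h|^2).
\end{equation}
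We set $u'=(\partial H,\pi)$ and define two $\R\times\R^3$-valued expressions,
\begin{align*}
 Du&=(\partial_i\partial_jH^{ij},\ 2\partial_j\pi^{ij}),\\
 \Phi(u)&=\Bigl((\det g)\bigl(R(g)+\tfrac12(\tr_g\pi)^2-|\pi|_g^2\bigr),\
 2(\div_g\pi)^i\Bigr).
\end{align*}
The data are vacuum exactly when $\Phi(u)=0$.

\begin{lemma}\label{lem:semilinear}
We have $\Phi(u)=Du-B_H(u')$, where $B_H$ is an $\R^4$-valued quadratic form whose
coefficients are real analytic functions of $H$.
\end{lemma}

\begin{proof}
Differentiating the determinant and the inverse gives
\[
 \partial_jH^{ij}=(\det g)(g^{ik}g^{jl}-g^{ij}g^{kl})\,\partial_jg_{kl}.
\]
Up to terms quadratic in $\partial g$, the scalar curvature is
$(g^{ik}g^{jl}-g^{ij}g^{kl})\partial_i\partial_jg_{kl}$. Hence
$(\det g)R(g)-\partial_i\partial_jH^{ij}$ is quadratic in $\partial g$, and so in
$\partial H$. For the other components, use
$(\div_g\pi)^i=\partial_j\pi^{ij}+\Gamma^i_{jk}\pi^{jk}+\Gamma^j_{jk}\pi^{ik}$.
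\end{proof}

Put $N_\eps(u)=B_{\eps H}(u')$ and $Q=N_0$. Then $Q(u)$ is a quadratic form in $u'$
with constant coefficients, and
\begin{equation}\label{eq:Phi}
 \Phi(\eps u)=\eps Du-\eps^2N_\eps(u).
\end{equation}
The reflection $\iota(H,\pi)=(\check H,-\check\pi)$ satisfies
\begin{equation}\label{eq:reflect}
 D(\iota u)(x)=Du(-x),\qquad Q(\iota u)(x)=Q(u)(-x).
\end{equation}
For $f=(f^0,\vec f\,):\R^3\to\R\times\R^3$ we define the moments
\[
 z^\pm(f)=\frac1{16\pi}\int_{\pm x^3>0}f\,dx,\qquad
 \ell(f)=\frac1{16\pi}\lim_{\rho\to\infty}\int_{r\le\rho}
 (xf^0,\ x\times\vec f\,)\,dx,
\]
and we write $z=z^++z^-\in\R^4$ and $m=(z^+,z^-,\ell)\in\R^{14}$.

A \emph{packet} is a smooth compactly supported solution $w$ of $Dw=0$. We think of
$Q(w)$ as its energy-momentum density.

\begin{lemma}\label{lem:packet}
If $e>|\bp|$, there is a packet $w$ with $z(Q(w))=(e,\bp)$.
\end{lemma}

\begin{proof}
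Let $\sigma,\tau\in C_c^\infty(\R^3)$ be symmetric tensors with zero Euclidean
trace and divergence. Then $w=(\sigma,\tau)$ is a packet, and we claim that
\begin{equation}\label{eq:second}
 \int Q^0(w)=\int\Bigl(\tfrac14|\partial\sigma|^2+|\tau|^2\Bigr),\qquad
 \int Q^k(w)=\int\tau_{ij}\,\partial_k\sigma_{ij}.
\end{equation}
The data $g_s=\delta+s\sigma$, $\pi_s^{ij}=s\tau_{ij}$ correspond to
$u_s=sw+s^2v_s$, where $v_s$ is smooth in $(s,x)$ and has fixed compact support.
Thus $\Phi(u_s)=s^2(Dv_s-Q(w))+O(s^3)$, and since $\int Dv_s=0$,
\[
 \int\Phi(u_s)\,dx=-s^2\int Q(w)\,dx+O(s^3).
\]
As $\Phi(u_s)=O(s^2)$, on the left we may drop the factor $\det g_s$, lower the
index with $g_s$, and use the volume form $dv_s$ of $g_s$. Now
$\Ric(g_s)=-\frac s2\Delta\sigma+O(s^2)$ and $R(g_s)=O(s^2)$, so
\[
 \frac d{ds}\int R(g_s)\,dv_s
 =-\int\bigl\langle\Ric-\tfrac12Rg_s,\sigma\bigr\rangle\,dv_s
 =-\frac s2\int|\partial\sigma|^2\,dx+O(s^2).
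\]
Together with $\frac12(\tr_{g_s}\pi_s)^2-|\pi_s|^2=-s^2|\tau|^2+O(s^3)$, this gives
the first formula. The second follows by integrating by parts against the vector
field $\partial_k$:
\[
 2\int(\div_{g_s}\pi_s)_k\,dv_s=-\int\pi_s^{ij}\,\partial_k(g_s)_{ij}\,dv_s .
\]

To produce such tensors, consider the constant coefficient operators
\[
 U=(0,-\partial_3,\partial_2),\qquad
 V=(\partial_2^2+\partial_3^2,\ -\partial_1\partial_2,\ -\partial_1\partial_3),
\]
which satisfy $\partial_iU_i=\partial_iV_i=U_iV_i=0$. Fix a nonzero
$\varphi\in C_c^\infty(\R^3)$ and let $\varphi_n(x)=\varphi(x^1,x^2,nx^3)$. For
$c\in[0,1]$ the tensors
\[
 \sigma_{ij}=(U_iV_j+U_jV_i)\varphi_n,\qquad \tau=\tfrac c2\,\partial_3\sigma
\]
have zero trace and divergence. As $n\to\infty$ we have
$\int(|\partial_1\sigma|^2+|\partial_2\sigma|^2)=O(n^5)$, while
$\int|\partial_3\sigma|^2$ is at least a positive multiple of $n^7$, because
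$\sigma_{12}=-\partial_3(\partial_2^2+\partial_3^2)\varphi_n$. For $c=1$,
\eqref{eq:second} therefore gives $\int Q^3(w)/\int Q^0(w)\to1$. Fix $n$ so that
this ratio exceeds $|\bp|/e$. Since $\int\vec Q(w)=0$ for $c=0$, some $c\in[0,1]$
gives $|\int\vec Q(w)|/\int Q^0(w)=|\bp|/e$. By \eqref{eq:second}, a rotation of
$(\sigma,\tau)$ followed by multiplication by a constant gives the required packet.
\end{proof}

The remaining moments come from moving the packets.

\begin{prop}\label{prop:packets}
Let $Z=(E,\bP)$ with $E>|\bP|$. There are packets $w_1,\dots,w_{32}$ with disjoint
supports in $\{|x^3|>2\}$ such that the vectors $m(Q(w_a))$ span $\R^{14}$ and have
sum $(Z/2,Z/2,0)$.
\end{prop}

\begin{proof}
Choose a basis $Z_1,\dots,Z_4$ of $\R^4$ consisting of future timelike vectors with
sum $Z/8$. For example, take $Z_i=Z/32+(0,\xi_i)$, where the $\xi_i$ are the
vertices of a small regular tetrahedron centered at $0$. For each $i$ take a packet
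with $z(Q(w))=Z_i$ and translate it by four affinely independent vectors. Choose
these so that the sixteen translates have disjoint supports in $\{x^3>2\}$. The
other sixteen packets are their images under $\iota$. By \eqref{eq:reflect},
$\iota$ exchanges $z^+$ and $z^-$ and reverses the sign of $\ell$, so the sum is
$(Z/2,Z/2,0)$.

If $z(Q(w))=(e,\bp)$, translation of $w$ by $y$ adds $(ey,\,y\times\bp)$ to
$\ell(Q(w))$. This expression is bilinear in $(e,\bp)$ and $y$. Taking differences
of translates, we see that the span contains $(0,0,(ey,\,y\times\bp))$ for all
$(e,\bp)\in\R^4$ and $y\in\R^3$. Hence it contains $0\times0\times\R^6$. It then
also contains every $(Z_i,0,0)$ and $(0,Z_i,0)$.
\end{proof}

\section{Solving the linearized constraints outside a slab}\label{sec:linear}

For $C^k$ functions on $\{r\ge1\}$ let
$\|f\|_{k,a}=\sum_{j\le k}\sup r^{a+j}|\partial^jf|$, and let $X^{k,\pm}_a$ be the
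Banach space with norm
\[
 \|f\|_{k,a}+\|f\mp\check f\|_{k,a+\theta}.
\]
We use the same symbols for vectors and matrices. Let $\Sigma$ be the slab
$\{|x^3|<2\}$, and put
\begin{gather*}
 \cU=\{u=(H,\pi):\ H\in X^{2,+}_1,\ \pi\in X^{1,-}_2\},\\
 \cF=\{f=(f^0,\vec f\,)\in X^{1,+}_4:\ f=0\text{ on }\Sigma\},\\
 \cF_0=\{f\in\cF:\ z^+(f)=z^-(f)\}.
\end{gather*}
Functions which vanish on $\Sigma$ are extended by zero to the unit ball. The
moments $m$ are bounded on $\cF$, since only the odd part of $f$, which is
$O(r^{-4-\theta})$, contributes to $\ell(f)$.

For signs $s_1,s_2$, the identity
\[
 f_1f_2-s_1s_2\check f_1\check f_2
 =(f_1-s_1\check f_1)f_2+s_1\check f_1(f_2-s_2\check f_2)
\]
shows that multiplication
$X^{k,s_1}_{a_1}\times X^{k,s_2}_{a_2}\to X^{k,s_1s_2}_{a_1+a_2}$ is bounded. In
particular $X^{k,+}_0$ is a Banach algebra, and a convergent power series defines a
smooth map on a small ball in it. This has two consequences. First, $u$ is small in
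$\cU$ if and only if $(g_{ij}-\delta_{ij},\pi_{ij})$ is, and then the two norms are
comparable and \eqref{eq:RT} holds. Second, since $u'\in X^{1,-}_2$ for $u\in\cU$,
\begin{equation}\label{eq:smooth}
 (\eps,u)\mapsto N_\eps(u)\in X^{1,+}_4
 \quad\text{is smooth where $\|\eps u\|_{\cU}$ is small.}
\end{equation}

The moments measure changes in the conserved quantities.

\begin{lemma}\label{lem:charges}
Let $u,\bar u\in\cU$ be small vacuum data which agree on $\Sigma$, and let
$f=D(\bar u-u)$. Then $\overline Z-Z=z(f)$ and $\overline L-L=\ell(f)$.
\end{lemma}

\begin{proof}
We claim that $16\pi(Z,L)$ is the limit of
\begin{equation}\label{eq:flux}
 \int_{r=\rho}\bigl(\partial_iH^{ij},\ \ 2\pi^{kj},\ \
 x^k\partial_iH^{ij}-H^{kj},\ \ 2Y_k^i\pi^{ij}\bigr)\,\nu^j .
\end{equation}
With $h-(\tr h)\delta$ and $\pi_{ij}$ in place of $H$ and $\pi^{ij}$, this is the
definition, because $\int_{r=\rho}\nu=0$. By \eqref{eq:change}, the errors made in
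this replacement lie in $X^{2,+}_2$ and $X^{1,-}_3$ respectively. They contribute
$O(\rho^{-1})$ to the first two entries. In the last two, the even part of the
first error and the odd part of the second give odd integrands, and the remaining
parts contribute $O(\rho^{-\theta})$.

The vector fields in \eqref{eq:flux} have divergences
$(F^0,\vec F,xF^0,x\times\vec F)$, where $F=Du=N_1(u)\in X^{1,+}_4$. So the limit
exists, and the claim holds. The lemma follows by applying the divergence theorem
to $\bar u-u$.
\end{proof}

\begin{prop}\label{prop:inverse}
There is a bounded linear map $S:\cF_0\to\cU$ such that $DSf=f$ and $Sf=0$ on
$\Sigma$. If moreover $f\in W^{k,2}_{\loc}$, then
$Sf\in W^{k+2,2}_{\loc}\times W^{k+1,2}_{\loc}$.
\end{prop}

\begin{proof}
Fix $\omega\in C^\infty(S^2)$ with integral $1$ and support in the upper
hemisphere, and let
\[
 K^{ij}(x)=\omega(x/r)\,\frac{x^ix^j}{r^3}.
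\]
Then $\partial_i\partial_jK^{ij}$ is the Dirac mass at $0$, since for a test
function $\varphi$
\[
 \int K^{ij}\partial_i\partial_j\varphi\,dx
 =\int_{S^2}\omega(\xi)\int_0^\infty r\,\frac{d^2}{dr^2}\varphi(r\xi)\,dr\,d\xi
 =\varphi(0).
\]
Let $\phi=O_1(r^{-4})$ be a $C^1$ function supported in $\Omega=\{x^3\ge2\}$. Then
$K*\phi$ is supported in $\Omega$, and it is $C^2$ because $K$ and $\partial K$ are
locally integrable. We claim that
\begin{align}
 \|K*\phi\|_{2,1}&\le C\|\phi\|_{1,4},\label{eq:K1}\\
 \|K*\phi\|_{2,1+\theta}&\le C\|\phi\|_{1,4+\theta}
 \quad\text{if }\textstyle\int\phi=0.\label{eq:K2}
\end{align}
Let $\|\phi\|_{1,a}=1$, where $a=4$ or $a=4+\theta$. Fix $x$ with $\rho=|x|\ge1$,
and let $j\le2$. Using a cutoff at scale $\rho$, write $\phi=\phi_1+\phi_2$ with
$\phi_1$ supported in $B_{\rho/2}(x)$ and $\phi_2=0$ on $B_{\rho/4}(x)$. Putting at
most one derivative on each factor, we get
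\[
 |\partial^j(K*\phi_1)(x)|\le C\rho^{2-a-j},
\]
which is better than required. For $y$ in the support of $\phi_2$ we have
$|\partial^jK(x-y)|\le C\rho^{-1-j}$, and \eqref{eq:K1} follows since
$\int|\phi_2|\le C$. For such $y$ we also have
\[
 |\partial^jK(x-y)-\partial^jK(x)|\le C\rho^{-1-j}\min(1,|y|/\rho)
 \le C\rho^{-1-\theta-j}|y|^\theta .
\]
In the case of \eqref{eq:K2} we know that $\int|y|^\theta|\phi_2|\le C$ and
$|\int\phi_2|=|\int\phi_1|\le C\rho^{-1-\theta}$. Hence
$|\partial^j(K*\phi_2)(x)|\le C\rho^{-1-\theta-j}$, which proves \eqref{eq:K2}.

For an $\R\times\R^3$-valued $\phi$ of the same kind, define
\[
 T\phi=\Bigl(K^{ij}*\phi^0,\ \
 \tfrac12\partial_l\bigl(K^{il}*\phi^j+K^{jl}*\phi^i-K^{ij}*\phi^l\bigr)\Bigr).
\]
Both entries are symmetric in $i,j$. When $2\partial_j$ is applied to the second
entry, the first and third terms cancel and the middle term gives $\phi^i$. Thus
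$DT\phi=\phi$.

Now write $f\in\cF_0$ as $f=\phi+\check\psi$ with $\phi,\psi$ supported in
$\Omega$, and set
\[
 Sf=T\phi+\iota T\psi .
\]
This vanishes on $\Sigma$, and $DSf=f$ by \eqref{eq:reflect}. The required decay of
$Sf$ follows from \eqref{eq:K1}. The parity terms in its norm are those of
\[
 Sf-\iota Sf=T(\phi-\psi)-\iota T(\phi-\psi).
\]
Here $\phi-\psi$ is the restriction of $f-\check f$ to $\Omega$, and its integral
is $16\pi(z^+(f)-z^-(f))=0$. So \eqref{eq:K2} applies, and $S$ is bounded.

For the last assertion, take $\chi\in C_c^\infty(\R^3)$ equal to $1$ near $0$.
Convolution of an integrable function with $(1-\chi)K$ is smooth. By homogeneity
$\chi K=\sum_{n\ge0}2^n\kappa(2^nx)$, where
$\kappa(x)=(\chi(x)-\chi(2x))K(x)$ is in $C_c^\infty$. The Fourier transform of
$\chi K$ is therefore $\sum_n4^{-n}\hat\kappa(2^{-n}\xi)=O((1+|\xi|)^{-2})$, and
convolution with $\chi K$ maps $W^{k,2}_{\loc}$ to $W^{k+2,2}_{\loc}$.
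\end{proof}

\section{Specifying the ten conserved quantities}\label{sec:ift}

We now add packets of amplitude $\eps$ to a vacuum background which is much smaller
than $\eps$.

\begin{prop}\label{prop:main}
Let $Z=(E,\bP)$ with $E>|\bP|$. There are constants $c_0,C_0>0$ with the following
property. Let $\eps>0$, $b\in\cU$, and $\mu\in\R^6$ satisfy
\[
 \eps+\|b\|_{\cU}+|\mu|<c_0,
\]
and suppose that $\eps b$ is smooth and vacuum. Then there is a smooth $v\in\cU$,
with $v=0$ on $\Sigma$ and $\|v\|_{\cU}\le C_0$, such that $\eps(b+v)$ is vacuum
and its conserved quantities exceed those of $\eps b$ by exactly $\eps^2(Z,\mu)$.
\end{prop}

\begin{proof}
Take the packets of Proposition~\ref{prop:packets} and write $Q_a=Q(w_a)\in\cF$.
Number them so that $m(Q_1),\dots,m(Q_{14})$ is a basis of $\R^{14}$. The unknowns
are $f\in\cF_0$ and $t=(t_1,\dots,t_{14})$. We put $t_a=1$ for $a>14$ and
\[
 v=\sum_{a=1}^{32}t_aw_a+\eps Sf .
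\]
Then $v=0$ on $\Sigma$ and $Dv=\eps f$. By \eqref{eq:Phi} and
Lemma~\ref{lem:charges}, the equations to be solved are
\begin{equation}\label{eq:system}
 f-N_\eps(b+v)+N_\eps(b)=0,\qquad z(f)-Z=0,\qquad \ell(f)-\mu=0 .
\end{equation}
We consider them for all small parameters $(\eps,b,\mu)\in\R\times\cU\times\R^6$,
whether or not $\eps b$ is vacuum. By \eqref{eq:smooth}, the left sides define a
smooth map with values in $\cF\times\R^4\times\R^6$.

Since the packets have disjoint supports, at $(\eps,b,\mu)=0$ this map is
\[
 (f,t)\mapsto\Bigl(f-\sum_at_a^2Q_a,\ \ z(f)-Z,\ \ \ell(f)\Bigr).
\]
By Proposition~\ref{prop:packets}, $\sum_aQ_a$ lies in $\cF_0$ and the map vanishes
at $f=\sum_aQ_a$, $t=(1,\dots,1)$. Its derivative there is an isomorphism
$\cF_0\times\R^{14}\to\cF\times\R^4\times\R^6$. Indeed, $(\dot f,\dot t)$ lies in
$\cF_0\times\R^{14}$ and is sent to $(F,\dot Z,\dot\mu)$ if and only if
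\[
 \dot f=F+2\sum_{a=1}^{14}\dot t_aQ_a
 \qquad\text{and}\qquad m(\dot f)=(\dot Z/2,\dot Z/2,\dot\mu),
\]
and these conditions hold for exactly one $\dot t$. The implicit function theorem
now gives solutions $(f,t)$ of \eqref{eq:system} for all small $(\eps,b,\mu)$, and
they are uniformly bounded. So $\|v\|_{\cU}\le C_0$, and for small $c_0$ the data
$\eps b$ and $\eps(b+v)$ are small enough for Lemma~\ref{lem:charges}.

It remains to see that $v$ is smooth when $b$ is. We know that
$f\in C^1\subset W^{1,2}_{\loc}$. If $f\in W^{k,2}_{\loc}$ with $k\ge1$, then $v$
and $v'$ are in $W^{k+1,2}_{\loc}$ by Proposition~\ref{prop:inverse}. As
$k+1>3/2$, this space is closed under products and under composition with smooth
functions. The first equation of \eqref{eq:system} then gives
$f\in W^{k+1,2}_{\loc}$. By induction $f$ and $v$ are smooth.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

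For $\lambda>0$ define the dilation
\[
 u_\lambda(x)=\bigl(H(x/\lambda),\ \lambda^{-1}\pi(x/\lambda)\bigr).
\]
It corresponds to the pullback of $(\lambda^2g_{ij},\lambda\pi_{ij})$ by
$x\mapsto x/\lambda$. Hence it preserves the vacuum equations, and it changes
$(Z,L)$ to $(\lambda Z,\lambda^2L)$.

Dilations of the given data extend to $M$. Let $\Psi_s$ be the flow of a smooth
vector field which is supported in the end and equals $-x^i\partial_i$ for large
$r$, and put
\[
 (g_\lambda,\pi_\lambda)=\Psi_{\log\lambda}^*(\lambda^2g,\lambda\pi).
\]
These are vacuum data on $M$. If $u$ represents $(g,\pi)$ on the end, then for
$\lambda$ near $1$ they are represented by $u_\lambda$ outside a fixed compact set.
As $\lambda\to1$ they converge to $(g,\pi)$ in $C^2\times C^1$ on compact sets, and
they satisfy \eqref{eq:RT} with uniform constants. Since $q<1$, dominated
convergence gives
\begin{equation}\label{eq:dilate}
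 (g_\lambda-g,\ \pi_\lambda-\pi)\to0
 \quad\text{in }W^{2,p}_{-q}\times W^{1,p}_{-1-q}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(Z,L)$ be the conserved quantities of $(g,\pi)$. Our target is
$(Z,\overline L)$, where $\overline L=L+E(\vec\gamma,\vec\alpha)$. Fix
$\beta\in(q,1)$. For a large radius $\Lambda$ set
\[
 \eps=\Lambda^{-\beta},\qquad \lambda=1-\Lambda\eps^2,\qquad
 b=\eps^{-1}u_{\lambda/\Lambda},\qquad
 \mu=\frac{\overline L-\lambda^2L}{\Lambda^2\eps^2}.
\]
Since $\beta>1/2$, we have $\lambda\to1$ as $\Lambda\to\infty$. By \eqref{eq:RT},
the vacuum data $\eps b=u_{\lambda/\Lambda}$ are defined on $\{r\ge1\}$ and have
norm $O(\Lambda^{-1})$ in $\cU$. Since $\beta<1$, both
$\|b\|_{\cU}=O(\Lambda^{\beta-1})$ and $|\mu|=O(\Lambda^{2\beta-2})$ tend to zero.
So Proposition~\ref{prop:main} applies for large $\Lambda$.

Dilating its solution $\eps(b+v)$ by $\Lambda$ gives the vacuum data
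$u_\lambda+\eps v_\Lambda$ on $\{r\ge\Lambda\}$. They equal $u_\lambda$ for
$r<2\Lambda$. They therefore extend by $(g_\lambda,\pi_\lambda)$ to a smooth vacuum
initial data set $(\bar g,\bar\pi)$ on $M$, which satisfies \eqref{eq:RT}. Its
conserved quantities are
\[
 \bigl(\lambda Z+\Lambda\eps^2Z,\ \ \lambda^2L+\Lambda^2\eps^2\mu\bigr)
 =(Z,\overline L).
\]

Finally, $\eps b$ and $\eps(b+v)$ both have norm $O(\eps)$ in $\cU$. Hence on
$\{r\ge\Lambda\}$
\[
 \bar g-g_\lambda=\eps\Lambda\,O_2(r^{-1}),\qquad
 \bar\pi-\pi_\lambda=\eps\Lambda\,O_1(r^{-2}),
\]
with constants independent of $\Lambda$, and these differences vanish elsewhere.
Their norm in $W^{2,p}_{-q}\times W^{1,p}_{-1-q}$ is at most
\[
 C\eps\Lambda\Bigl(\int_\Lambda^\infty r^{(q-1)p-1}\,dr\Bigr)^{1/p}
 =C'\Lambda^{q-\beta},
\]
which tends to zero. With \eqref{eq:dilate}, this completes the proof.
\end{proof}

\begin{rmk}
The metric $\bar g$ is uniformly equivalent to $g$, so it is complete if $g$ is. If
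$M$ has further asymptotically flat ends, take the vector field generating $\Psi_s$
to be $-x^i\partial_i$ far out in each of them. The proof is unchanged, and the
other ends are only dilated by $\lambda$.
\end{rmk}

The following corollary is deduced in \cite{HSW} with the help of the global
stability of Minkowski space. Here it is the case $b=0$ of
Proposition~\ref{prop:main}.

\begin{cor}
Every $(E,\bP,\bC,\bJ)\in\R^{10}$ with $E>|\bP|$ is attained by a complete vacuum
initial data set on $\R^3$ satisfying \eqref{eq:RT}.
\end{cor}

\begin{proof}
Let $Z=(E,\bP)$ and $L=(E\bC,E\bJ)$. For large $\Lambda$, apply
Proposition~\ref{prop:main} with $b=0$, $\eps=\Lambda^{-1/2}$, and $\mu=L/\Lambda$.
The data $\eps v$ are flat on $\Sigma$, so they extend to $\R^3$. Their dilation by
$\Lambda$ has conserved quantities
$(\Lambda\eps^2Z,\Lambda^2\eps^2\mu)=(Z,L)$.
\end{proof}

\end{document}
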